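\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}

\title[A short computation of the spherical vector]
{Minimal representations: a short computation of the spherical vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

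\begin{document}

\begin{abstract}
We give an elementary proof of the formula of Kazhdan and Polishchuk for the
spherical vector in the minimal representation of a split group of type $D_k$
or $E_k$ over a non-archimedean local field. Invariance under a single simple
reflection yields a recursion for the values of this vector, and the recursion
is solved by a geometric series. One argument covers all types, including
$D_4$, in every characteristic.
\end{abstract}

\maketitle

\centerline{\sc Introduction}

\bigskip

Let $G$ be a split simply connected group of type $D_k$ or $E_k$ over a
non-archimedean local field $F$. Kazhdan and Savin \cite{KS} realized the
minimal representation of $G(F)$ in a space of functions $f(y,x_0,\ldots,x_n)$
attached to the Heisenberg parabolic subgroup. Its spherical vector $f_0$ was
computed by Kazhdan and Polishchuk \cite[Theorem 1.1.3]{KP}, after the
archimedean case had been treated in \cite{KPW}. Later Savin and Woodbury
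\cite{SW} found the spherical vector in another model, which requires a
parabolic subgroup with abelian unipotent radical and so does not exist for
$E_8$. For $F=\Q_p$ and type $E_k$, Gustafsson, Kleinschmidt and Persson
\cite{GKP} matched these formulas with local factors of degenerate Whittaker
coefficients of Eisenstein series. The purpose of this note is to give a short
local proof of the whole theorem of \cite{KP}. It is stated below as
Theorem \ref{mainthm}.

The proof in \cite{KP} first expresses $f_0$ through a function $\phi$ of one
integer variable. Then $\phi$ is found up to one unknown constant from the
action of the affine Hecke algebra on Iwahori-fixed vectors, which is known by
the work of Savin \cite{S} and Lusztig \cite{L}. The constant is obtained from
a Fourier transform over the residue field; for $E_8$ this involves the orders
of the finite groups of types $E_6$ and $F_4$. The group $D_4$ is handled
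separately, by means of a second model and a theorem of Braverman and Kazhdan.

We keep the idea of the first step and replace all the others by the following
observation. Among the coordinates $x_i$ there are $2d$ in which a certain
simple reflection acts as a Fourier transform. Hence $f_0(y,0,\ldots,0)$ is
proportional to the integral of $f_0$ over these coordinates. On this subspace
the cubic form of the model enters only through the quadratic form
$\eta_1\zeta_1+\ldots+\eta_d\zeta_d$, so the integral is easy to compute.
Letting $|y|$ vary, we get a triangular system of linear equations which
determines $\phi$ completely.

The eigenfunctionals $\ell_x$ used in the first step, their uniqueness, and the
application of the Iwasawa decomposition are taken from \cite[\S 3]{KP}; for
exceptional groups see also \cite[\S 6]{MS}. We prove directly the little that
is needed, without the Lagrangian cone, its Galois cohomology or the
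equivariant line bundle. Fourier self-duality is used in \cite[\S 5]{KP} as
well, but in all the variables $x_i$ and for a single value of $|y|$.
Our only inputs are the formulas \eqref{Hact}--\eqref{Aact} from the
construction of the representation and standard facts on Chevalley groups
\cite{St}. As in \cite{KP}, the theorem describes a given spherical vector.
That such a vector exists is known (see \cite{S} and \cite[\S 4.1]{KP}) and is
not reproved here; its uniqueness up to a scalar comes out of the proof.

Section \ref{modelsec} contains the model, the theorem and a lemma on roots.
In section \ref{funsec} we discuss eigenfunctionals, and in section
\ref{redsec} we use them to express $f_0$ through $\phi$. The function $\phi$
is computed in section \ref{quadsec}.

\section{The model and the formula}\label{modelsec}

Let $\OO$ be the ring of integers of $F$, $\pi$ a uniformizer, $v$ the
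valuation and $q=|\OO/\pi\OO|$. For a vector $z$ put $v(z)=\min_i v(z_i)$ and
$|z|=q^{-v(z)}$. The Haar measure on $F$ gives $\OO$ volume $1$, and $\psi$ is
a character of $F$ which is trivial on $\OO$ but not on $\pi^{-1}\OO$.

Let $G$ be the simply connected Chevalley group of type $D_k$ ($k\ge 4$) or
$E_k$ ($k=6,7,8$), with maximal torus $T$ and root system $\Phi$. We normalize
the inner product so that $\lan\rho,\rho\ran=2$ for $\rho\in\Phi$. The root
subgroup, coroot and reflection attached to $\rho$ are written $e_\rho$,
$\rho^\vee$ and $s_\rho$. Algebraic groups are identified with their groups of
$F$-points.

\subsection{The Heisenberg model}

Let $\om$ be the highest root and $\be_0$ the only simple root not orthogonal
to it. Then $\be_0$ lies in
$$\Sigma=\{\rho\in\Phi:\ \lan\rho,\om\ran=1\}.$$
If two elements of $\Sigma$ have negative inner product, their sum is a root
whose product with $\om$ is $2$, so this sum is $\om$. Let
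$\be_1,\ldots,\be_n$ be the elements of $\Sigma$ whose product with $\be_0$ is
$1$, and put $\ga_i=\om-\be_i$ for $0\le i\le n$. Then $\Sigma$ consists of
$$\be_0,\qquad \be_1,\ldots,\be_n,\qquad \ga_1,\ldots,\ga_n,\qquad \ga_0,$$
and these four groups are distinguished by their products $2,1,0,-1$ with
$\be_0$. Fix a simple root $\al$ adjacent to $\be_0$, taking an end vertex of
the Dynkin diagram in type $D_k$. We number the $\be_i$ so that
$\be_1=\be_0+\al$.

The root subgroups for $\Sigma\cup\{\om\}$ generate a Heisenberg group $H$ with
center $e_\om(F)$. Those for the roots orthogonal to $\om$ generate a simply
connected semisimple group $G_1$, which normalizes $H$ and commutes with
$e_\om(F)$. Put $\de=\om+\ga_0+\ldots+\ga_n$.

Let $X=F^*\times F^{n+1}$. Its points are written $(y,x)=(y,x_0,x')$, where
$x'=(x_1,\ldots,x_n)$. The minimal representation is a unitary representation
of $G$ on $L^2(X)$ in which the following formulas hold (\cite{KS}; we follow
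the conventions of \cite[\S 1.1]{KP}). For $r\in F$ and $0\le i\le n$,
\begin{equation}\label{Hact}
\begin{gathered}
e_\om(r)f=\psi(ry)f,\qquad e_{\ga_i}(r)f=\psi(\pm rx_i)f,\\
(e_{\be_i}(r)f)(y,x)=f(y,x_0,\ldots,x_i+ry,\ldots,x_n).
\end{gathered}
\end{equation}
For $t\in T$,
\begin{equation}\label{Tact}
(tf)(y,x)=|\de(t)|^{1/2}f(\om(t)y,\ga_0(t)x_0,\ldots,\ga_n(t)x_n).
\end{equation}
The standard representative $A\in G(\OO)$ of $s_{\be_0}$ acts by
\begin{equation}\label{Aact}
(Af)(y,x_0,x')=\psi\Big(-\frac{I(x')}{x_0y}\Big)f(-x_0,y,x').
\end{equation}
Here $I(x')=\sum\pm x_ix_jx_l$, the sum being over $1\le i<j<l\le n$ with
$\be_i+\be_j+\be_l=\be_0+\om$. The signs in \eqref{Hact} and in $I$ are fixed
by the structure constants of $G$, and we shall never need their values.
Let $R$ be the space of vectors with open stabilizer. A nonzero vector fixed by
$G(\OO)$ is called spherical.

\subsection{Statement of the theorem}

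Put $s=1,2,4$ for $E_6,E_7,E_8$, and $s=k-4$ for $D_k$. For $x=(x_0,x')$ with
$x_0\neq0$ define
$$z(x)=\Big(x,\ \grad\frac{I}{x_0}\Big)
=\Big(x_0,\ x',\ -\frac{I(x')}{x_0^2},\ \frac{\grad I(x')}{x_0}\Big)
\in F^{2n+2},$$
$$c(x)=\begin{cases}|x_0|^{-s-1}, & G=E_k,\\
|x_0|^{-1}\max(1,|x_1/x_0|)^{s}, & G=D_k.\end{cases}$$

\begin{thm}[Kazhdan--Polishchuk]\label{mainthm}
A spherical vector $f_0$ does not vanish at $(1,0,0)$. If it is normalized by
$f_0(1,0,0)=1$, then for $|y|\le|x_0|$ one has
$$f_0(y,x)=\psi\Big(-\frac{I(x')}{x_0y}\Big)\,c(x)
\sum_{j=0}^{v(z(x))}q^{js}.$$
\end{thm}

The sum is empty when $|z(x)|>1$. Otherwise it equals
$(q^s|z(x)|^{-s}-1)/(q^s-1)$ if $G\neq D_4$, and $1+v(z(x))$ if $G=D_4$. Thus
the statement contains all three cases of \cite[Theorem 1.1.3]{KP}. The
remaining values of $f_0$ are given by \eqref{other} below.

\subsection{A lemma on roots}

Let $J=\{j\ge1:\ \lan\be_j,\al\ran=-1\}$, and let $F^J\subset F^n$ be the
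subspace of those $x'$ whose coordinates outside $J$ vanish. Note that
$1\notin J$.

\begin{lem}\label{rootlem}
(a) The set $J$ is a disjoint union of pairs $\{j,j^*\}$ such that
$s_\al\ga_j=\be_{j^*}$ for all $j\in J$. The roots $\ga_i$ with $i\notin J$
are permuted by $s_\al$.

\noindent
(b) On $F^J$ one has $I=0$ and $\grad I=(Q,0,\ldots,0)$, where
$Q=\sum\pm x_jx_{j^*}$ has one term for each pair.

\noindent
(c) The number of pairs is $d=s+1$. One has $\lan\de,\be_0\ran=0$,
$\lan\de,\be_1\ran=2d$ and
$$\de=\begin{cases}2(s+1)(\om+\ga_0), & G=E_k,\\
(k-2)\om+2\ga_0+s\al, & G=D_k.\end{cases}$$
\end{lem}

\begin{proof}
(a) For $i\ge2$ the root $\be_i$ differs from $\be_1$ and $\ga_1$, so
$\lan\be_i,\be_1\ran\in\{0,1\}$ and $\lan\be_i,\al\ran\in\{-1,0\}$. Since
$\lan\ga_i,\al\ran=-\lan\be_i,\al\ran$, the reflection $s_\al$ exchanges
$\ga_0$ with $\ga_1$ and fixes the other $\ga_i$ with $i\notin J$. For
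$j\in J$ the root $s_\al\ga_j=\ga_j-\al\in\Sigma$ has product $1$ with $\be_0$
and $-1$ with $\al$. Hence it is $\be_{j^*}$ for some $j^*\in J$. The relation
$\be_j+\be_{j^*}=\om-\al$ is symmetric, and $j^*\neq j$ because
$\lan\ga_j,\be_{j^*}\ran=1$ while $\lan\ga_j,\be_j\ran=-1$.

(b) If $x_ix_jx_l$ occurs in $I$, the products of $\be_i,\be_j,\be_l$ with
$\al$ add up to $-1$. As $\lan\be_1,\al\ran=1$, the monomials containing $x_1$
are exactly the $x_1x_jx_{j^*}$. Any other monomial has just one index in $J$,
so it vanishes on $F^J$ together with its gradient.

(c) Adding up the terms of $\de$ gives $\lan\de,\be_0\ran=1-1=0$ and
$\lan\de,\al\ran=1-1+|J|=2d$, where $d$ is the number of pairs.

In type $E_k$ the reflection in a simple root other than $\be_0,\al$ fixes
$\om$ and $\be_0$, and therefore fixes $\de$ and $\om+\ga_0$. The products of
$\om+\ga_0$ with $\be_0$ and $\al$ are $0$ and $1$. Hence
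$\de=2d(\om+\ga_0)$, and pairing with $\om$ gives $n+3=6d$. Since $G_1$ has
type $A_5$, $D_6$, $E_7$, the number $4n+6$ of roots not orthogonal to $\om$
is $72-30$, $126-60$, $240-126$. So $n=9,15,27$ and $d=2,3,5$.

In type $D_k$, in the usual coordinates, $\om=\ve_1+\ve_2$,
$\be_0=\ve_2-\ve_3$ and $\al=\ve_1-\ve_2$. Then $\ga_0=\ve_1+\ve_3$,
$\ga_1=\ve_2+\ve_3$, and the other $\ga_i$ are $\ve_1\pm\ve_l$ with
$4\le l\le k$. Thus $\de=(2k-4)\ve_1+2\ve_2+2\ve_3$, which is the stated
formula, and $d=k-3$.
\end{proof}

\section{Eigenfunctionals}\label{funsec}

\subsection{Evaluation at a point}

Let $N\subset H$ be the abelian group generated by the root subgroups for
$\om,\ga_0,\ldots,\ga_n$. By \eqref{Hact} it acts through multiplication by
characters of $F^{n+2}$, and every character occurs.

\begin{lem}\label{evlem}
(a) Every $f\in R$ is a locally constant function on $X$ whose support is
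bounded in $F^{n+2}$.

\noindent
(b) For $p\in X$ the functional $\ev_p:f\mapsto f(p)$ on $R$ is nonzero. Any
functional which transforms under $N$ by the same character as $\ev_p$ is a
multiple of $\ev_p$.
\end{lem}

\begin{proof}
The support of $f$ is bounded because $f$ is fixed by an open subgroup of $N$.
The group $\be_0^\vee(F^*)\prod_i e_{\be_i}(F)$ acts on functions through a
simply transitive action on $X$, and its open subgroups have open orbits. This
shows that $f$ is locally constant and, as $R\neq0$, that $\ev_p\neq0$.

Suppose that $\la(\theta f)=\theta(p)\la(f)$ for all $f\in R$ and all
characters $\theta$ of $F^{n+2}$. We must show that $f(p)=0$ implies
$\la(f)=0$. Choose a compact open subgroup $\Omega\subset F^{n+2}$ containing
$p$ and the support of $f$, and an open subgroup $\Omega'\subset\Omega$ with
$f=0$ on $p+\Omega'$. The characteristic function of $p+\Omega'$ agrees on
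$\Omega$ with a finite linear combination $\varphi$ of characters of $F^{n+2}$.
Then $\varphi f=0$, so $\la(f)=\varphi(p)\la(f)=\la(\varphi f)=0$.
\end{proof}

\subsection{Eigenfunctionals of the Heisenberg group}

For $x=(x_0,x')$ with $x_0\neq0$ and $f\in R$ put
$$\ell_x(f)=(Af)(x_0,0,x').$$
Formula \eqref{Aact} can be rewritten as
\begin{equation}\label{Ainv}
f(y,x)=\psi\Big(-\frac{I(x')}{x_0y}\Big)(Af)(x_0,-y,x').
\end{equation}
Since $Af$ is locally constant, it follows that
\begin{equation}\label{germ}
f(y,\wt x)=\psi\Big(-\frac{I(\wt x')}{\wt x_0y}\Big)\ell_x(f)
\quad\text{for all $(y,\wt x)\in X$ close enough to $(0,x)$.}
\end{equation}
Let $U^-$ be the group generated by the negative root subgroups of $G_1$.

\begin{lem}\label{elllem}
(a) One has $\ell_x\circ h=\chi_x(h)\ell_x$ for $h\in H$, where
$$\chi_x(e_\om(r))=1,\quad \chi_x(e_{\ga_i}(r))=\psi(\pm rx_i),\quad
\chi_x(e_{\be_i}(r))=\psi\Big(-r\frac{\partial(I/x_0)}{\partial x_i}(x)\Big).$$
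The functional $\ell_x$ is nonzero and spans the space of functionals with this
property.

\noindent
(b) For $a\in F^*$ and $t\in T$ one has
$\ell_{(a,0)}\circ t=|\de(t)|^{1/2}\ell_{(\ga_0(t)a,0)}$.

\noindent
(c) The functional $\ell_{(a,0)}$ is invariant under $U^-$.
\end{lem}

\begin{proof}
The formulas in (a) and (b) follow by substituting \eqref{Hact} and
\eqref{Tact} into \eqref{germ} and letting $y\to0$. For $e_{\be_i}(r)$ the
derivative arises as the limit of a difference quotient of $I/x_0$. The
reflection $s_{\be_0}$ exchanges $\om$ with $\ga_0$ and fixes the other
$\ga_i$, so $A$ normalizes $N$. As $\ell_x=\ev_{(x_0,0,x')}\circ A$, the last
assertion of (a) follows from Lemma \ref{evlem}(b).

To prove (c), write $\ell=\ell_{(a,0)}$ and let $\rho$ be a negative root of
$G_1$. The character $\chi_{(a,0)}$ is trivial on all root subgroups of $H$
except that of $\ga_0$. Since $\ga_0$ has maximal height in $\Sigma$, it does
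not lie in $\Sigma+\rho$. So conjugation by $e_\rho(r)$ preserves
$\chi_{(a,0)}$, and (a) gives $\ell\circ e_\rho(r)=\mu(r)\ell$ for a scalar
$\mu(r)$. Evaluating on some $f\in R$ with $\ell(f)\neq0$, we see that
$\mu(r)=1$ for small $r$. The element
$t=\rho^\vee(\pi)\,\om^\vee(\pi)^{-\lan\ga_0,\rho\ran}$ satisfies $\ga_0(t)=1$
and $\rho(t)=\pi^2$. By (b) it preserves the line $\C\ell$, whence
$\mu(r)=\mu(\pi^2r)$ for all $r$. Therefore $\mu=1$.
\end{proof}

\section{Reduction to one variable}\label{redsec}

From now on $f_0$ is a spherical vector. It is supported in $\OO^{n+2}$,
because it is fixed by $N(\OO)$.

\subsection{Normalization}

\begin{lem}\label{normlem}
One has $f_0(1,0,0)\neq0$.
\end{lem}

\begin{proof}
Invariance under $\be_0^\vee(\OO^*)$ and the groups $e_{\be_i}(\OO)$ shows that
$f_0$ is constant on $\OO^*\times\OO^{n+1}$. If this constant is $0$, then
$y\in\pi\OO$ on the support of $f_0$, so $e_\om(\pi^{-1})$ fixes $f_0$. In the
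subgroup $\SL_2$ attached to $\om$ we have
$$\begin{pmatrix}1&\pi^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\pi&1\end{pmatrix}
\begin{pmatrix}1&\pi^{-1}\\0&1\end{pmatrix}
=\begin{pmatrix}0&\pi^{-1}\\-\pi&0\end{pmatrix}.$$
Thus the stabilizer of $f_0$, which contains $\SL_2(\OO)$, also contains
$\om^\vee(\pi)$ and hence all of $e_\om(F)$. By \eqref{Hact} this forces
$f_0=0$.
\end{proof}

We normalize $f_0$ by $f_0(1,0,0)=1$. The value $f_0(a,0,0)$ depends only on
$|a|$, so we can define $\phi:\Z\to\C$ by
$$f_0(a,0,0)=c(a,0)\,\phi(v(a)).$$
Then $\phi(0)=1$ and $\phi(m)=0$ for $m<0$.

\subsection{Iwasawa decomposition}

The next statement is the case of \cite[Proposition 3.4.2]{KP} that we need.

\begin{prop}\label{redprop}
For $x=(x_0,x')$ with $x_0\neq0$ one has
$$f_0(x_0,0,x')=c(x)\,\phi(v(z(x))).$$
\end{prop}

\begin{proof}
Since $Af_0=f_0$, the left-hand side is $\ell_x(f_0)$. By \eqref{Hact} we have
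$\ell_x=\ell_{(x_0,0)}\circ u$, where
$$u=A^{-1}\Big(\prod_{i=1}^n e_{\be_i}(x_i/x_0)\Big)A
=\prod_{i=1}^n e_{\be_i-\be_0}(\pm x_i/x_0)\in G_1.$$
Write $u=u^-tg$ with $u^-\in U^-$, $t\in T\cap G_1$ and $g\in G_1(\OO)$, and
put $b=\ga_0(t)x_0$. Parts (b) and (c) of Lemma \ref{elllem} give
\begin{equation}\label{move}
\ell_x=|\de(t)|^{1/2}\,\ell_{(b,0)}\circ g.
\end{equation}
In particular $\ell_x(f_0)=|\de(t)|^{1/2}c(b,0)\phi(v(b))$. It remains to check
that
$$v(b)=v(z(x))\qquad\text{and}\qquad|\de(t)|^{1/2}c(b,0)=c(x).$$

By \eqref{move}, the characters $\chi_x$ and $\chi_{(b,0)}$ of the vector space
$V=H/e_\om(F)$ are conjugate under $g$. The first is trivial on the lattice
$\pi^{-m}V(\OO)$ exactly when $m\le v(z(x))$, and the second exactly when
$m\le v(b)$. Since $g$ preserves these lattices, $v(b)=v(z(x))$.

For the second equality we use Lemma \ref{rootlem}(c) and $\om(t)=1$. In type
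$E_k$ they give $|\de(t)|^{1/2}=|b/x_0|^{s+1}$, as required. In type $D_k$ they
give $|\de(t)|^{1/2}=|b/x_0|\,|\al(t)|^{s/2}$. In this case the subgroup
$\SL_2$ attached to $\al$ is a direct factor of $G_1$. The components of $u$
and $t$ in this factor are
$\left(\begin{smallmatrix}1&\pm x_1/x_0\\0&1\end{smallmatrix}\right)$ and
$\diag(r,r^{-1})$, where $r^2=\al(t)$. Comparing the norms of the first rows in
$u=u^-tg$, we get $|r|=\max(1,|x_1/x_0|)$, which finishes the proof.
\end{proof}

\section{Integration over a quadratic space}\label{quadsec}

\subsection{The equation given by one reflection}

\begin{lem}\label{intlem}
For every $m\ge0$ one has
\begin{equation}\label{inteq}
\phi(m)=q^{md}\int_{F^J}\phi\big(\min\{m,\ v(\xi),\ v(Q(\xi))-m\}\big)\,d\xi.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{evlem}(a) we can define a functional on $R$ by
$$\la(f)=\int_{F^J}f(1,0,\xi)\,d\xi.$$
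It is multiplied by $\psi(r)$ under $e_\om(r)$. It is invariant under
$e_{\be_j}(F)$ for $j\in J$ and under $e_{\ga_i}(F)$ for $i\notin J$. Let
$w\in G_1(\OO)$ represent $s_\al$. By Lemma \ref{rootlem}(a), the functional
$\la\circ w$ transforms under $N$ in the same way as $\ev_{(1,0,0)}$. Hence
$\la\circ w=C\ev_{(1,0,0)}$ for a constant $C$, by Lemma \ref{evlem}(b).

Apply this to the vector $\be_1^\vee(y)f_0$, where $y\in F^*$. Since
$s_\al\be_1=\be_0$ and $wf_0=f_0$, we have
$w\be_1^\vee(y)f_0=\be_0^\vee(y)f_0$. Using \eqref{Tact} together with
$\lan\de,\be_0\ran=0$ and $\lan\de,\be_1\ran=2d$, we obtain
$$\int_{F^J}f_0(y,0,\xi)\,d\xi=C\,|y|^d f_0(y,0,0).$$
For $y=1$ the integrand is the characteristic function of $\OO^J$, so $C=1$.
Now take $y=\pi^m$ and insert Proposition \ref{redprop}. By Lemma
\ref{rootlem}(b), the only coordinates of $z(y,\xi)$ that can be nonzero are
$y$, those of $\xi$, and $Q(\xi)/y$. Also $c(y,\xi)=c(y,0)$, since $1\notin J$.
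Cancelling this factor gives \eqref{inteq}.
\end{proof}

\subsection{Solution of the equation}

\begin{lem}\label{sollem}
For every $m\ge0$ one has $\phi(m)=1+q^s+\ldots+q^{ms}$.
\end{lem}

\begin{proof}
For $r\ge0$ put $\nu_r=q^{rd}\vol\{\xi\in\OO^J:\ v(Q(\xi))\ge r\}$, so that
$\nu_0=1$. After changing the signs of some coordinates we can write
$\xi=(\eta,\zeta)\in\OO^d\times\OO^d$ and $Q=\eta\cdot\zeta$. Let $r\ge1$. For
fixed $\eta\notin\pi\OO^d$ the condition $v(\eta\cdot\zeta)\ge r$ defines a set
of $\zeta$ of volume $q^{-r}$. The points with $\eta\in\pi\OO^d$ contribute
$\nu_{r-1}$ to $\nu_r$, as one sees by dividing $\eta$ by $\pi$. Since
$d-1=s$, we get
\begin{equation}\label{nu}
\nu_r-\nu_{r-1}=(1-q^{-d})\,q^{rs}.
\end{equation}

Put $a_j=\phi(j)-\phi(j-1)$, so that $a_0=1$. The integrand in \eqref{inteq} is
the sum over $0\le j\le m$ of $a_j$ times the characteristic function of the
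set
$$\{\xi:\ v(\xi)\ge j,\ v(Q(\xi))\ge m+j\}.$$
Dividing $\xi$ by $\pi^j$, we find that this set has volume
$q^{-2dj}q^{-(m-j)d}\nu_{m-j}$. Thus \eqref{inteq} reads
$$\phi(m)=\sum_{j=0}^m a_j\,q^{-dj}\,\nu_{m-j}.$$
For $m\ge1$, subtracting the same equation for $m-1$ and using \eqref{nu} gives
$$(1-q^{-dm})\,a_m=(1-q^{-d})\sum_{j=0}^{m-1}a_j\,q^{(m-j)s}\,q^{-dj}.$$
If $a_j=q^{js}$ for all $j<m$, the right-hand side is a geometric series with
sum $(1-q^{-dm})q^{ms}$. By induction $a_m=q^{ms}$ for all $m\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The first assertion is Lemma \ref{normlem}. If $|x_0|\le|y|$, then
$f_0(y,x_0,x')=f_0(y,0,x')$, because $e_{\be_0}(x_0/y)$ fixes $f_0$. Hence
Proposition \ref{redprop} and Lemma \ref{sollem} give
\begin{equation}\label{other}
f_0(y,x_0,x')=c(y,x')\sum_{j=0}^{v(z(y,x'))}q^{js}
\qquad\text{for }|x_0|\le|y|.
\end{equation}
If $|y|\le|x_0|$, then \eqref{Ainv} and $Af_0=f_0$ give
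$$f_0(y,x)=\psi\Big(-\frac{I(x')}{x_0y}\Big)f_0(x_0,-y,x'),$$
and applying \eqref{other} to the last factor yields the formula of the
theorem.
\end{proof}

\end{document}
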